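\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cX}{{\mathscr X}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Kbar}{{\overline K}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spz}{sp}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
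\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{WSP}{Conjecture (WSP$(X)$)}
\newtheorem*{WSPzero}{Conjecture (WSP$_0(X)$)}
\newtheorem*{UD}{Condition (UD$(X,H)$)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Beauville conjecture for zero-cycles]{On the Beauville conjecture for zero-cycles on singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the top degree of Beauville's weak splitting conjecture on projective symplectic varieties which may be singular. We deduce it from the existence of uniruled divisors on polarized deformations, without using isotropic line bundles. This proves it for all projective locally trivial deformations of the terminal singular moduli spaces of sheaves on K3 surfaces. Cycles of positive dimension are not covered.
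\end{abstract}

\maketitle

\section{Introduction}

On a projective K3 surface, all products of two divisors are multiples of one zero-cycle (see \cite{BV}). This article is concerned with the analogous statement for a projective \emph{primitive symplectic variety} $X$ of dimension $2n$. This means that $X$ is normal with $H^1(X,\cO_X)=0$, and that the holomorphic two-forms on its regular locus are the multiples of one symplectic form, which extends to a resolution.

The following was formulated for smooth $X$ in \cite{Bea}, as a consequence of a conjectural splitting of the Bloch--Beilinson filtration. It is known as the \emph{weak splitting property}, and it makes sense in the presence of singularities.

\begin{WSP}
If a polynomial $P\in\Sym^i\Pic(X)_\bQ$ vanishes in $H^{2i}(X,\bQ)$, then $P\cap[X]=0$ in $\CH_{2n-i}(X)_\bQ$.
\end{WSP}

The case $i=2n$ asks for a canonical zero-cycle:

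\begin{WSPzero}
The classes $c_1(L_1)\cdots c_1(L_{2n})\cap[X]$, for $L_i\in\Pic(X)$, span a one-dimensional subspace of $\CH_0(X)_\bQ$.
\end{WSPzero}

Earlier work concentrates on smooth varieties. WSP holds for Hilbert schemes of K3 surfaces by \cite{Bea}, \cite{Voi} and \cite{MN}, for Fano varieties of lines on cubic fourfolds by \cite{Voi}, and for generalized Kummer varieties by \cite{Fu}. Floccari and Fu proved it for all sixfolds of Kummer type (see \cite{FF}). Our starting point is the article \cite{Rie} of Rie\ss. She treats varieties with a nonzero line bundle which is isotropic for the Beauville--Bogomolov form $q$, and derives WSP from the existence of rational Lagrangian fibrations. For the recent proof of the corresponding SYZ conjecture, see \cite{EM}.

We replace Lagrangian fibrations on $X$ by rational curves on deformations of $X$. For an ample line bundle $H$, consider:

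\begin{UD}
On a very general small locally trivial deformation $(X',H')$ of $(X,H)$, some positive multiple of $H'$ has a section whose zero divisor has only uniruled components.
\end{UD}

We prove (see Theorem \ref{thm:main}):

\begin{thmA}
Let $X$ be a projective primitive symplectic variety. If the ample line bundles $H$ which satisfy UD$(X,H)$ are Zariski dense in $\bP(\NS(X)_\bC)$, then WSP$_0(X)$ holds.
\end{thmA}

There is no condition on the type of the singularities, on $b_2(X)$, or on the values of $q$ on $\Pic(X)$. We verify the hypothesis for an infinite series of singular deformation classes. Let $S$ be a projective K3 surface and $v=mw$ a positive Mukai vector, with $w$ primitive and $w^2=2k>0$. For a $v$-generic polarization, denote by $M_v$ the moduli space of semistable sheaves. If
\begin{equation}\label{eq:mk}
m\geq 2\quad\text{and}\quad (m,k)\neq(2,1),
\end{equation}
then $M_v$ is singular and has no symplectic resolution (see \cite{KLS}). We obtain (see Theorem \ref{thm:moduli}):

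\begin{thmB}
Assume \eqref{eq:mk}, and let $X$ be a projective primitive symplectic variety which is locally trivially deformation equivalent to $M_v$. Then WSP$_0(X)$ holds. More precisely, if $c_X$ is the Fujiki constant, there is a class $o_X\in\CH_0(X)_\bQ$ of degree one with
\[
\alpha^{2n}\cap[X]=c_X\,q(\alpha)^n\,o_X\qquad\text{for all }\alpha\in\Pic(X)_\bQ .
\]
\end{thmB}

These results fall short of the full conjecture. They do not give WSP for cycles of positive dimension (see Remark \ref{rem:limit}), and they do not produce a splitting of the Chow ring. Their purpose is to reach singular varieties with arbitrary Picard lattice, and we claim no novelty for consequences in the smooth case.

The proof of Theorem A has two parts. Section \ref{sec:pairs} reduces WSP$_0$ to the relations $H\cdot D^{2n-1}\cap[X]=0$, where $D$ is orthogonal to $H$. Section \ref{sec:spec} proves a vanishing statement for limits of uniruled subvarieties in an arbitrary projective family. It applies here because $D$ has degree zero on every curve which deforms to a very general deformation of $(X,H)$. The two parts are combined in Section \ref{sec:main}, and Section \ref{sec:moduli} constructs the uniruled divisors for Theorem B.

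The use of rational curves goes back to \cite{BV}. In higher dimension, Charles, Mongardi and Pacienza applied uniruled divisors to zero-cycles in \cite{CMP}. Lehn, Mongardi and Pacienza developed the singular case in \cite{LMP}, and found ample uniruled divisors in infinitely many polarized families of the above deformation types. We need them for all polarizations of divisibility one, and therefore include a construction. It combines Ran's dimension estimate (see \cite{Ran}) with the device of attaching chains of nodal fibres to a section, known from K3 surfaces (see \cite{BrL}). The correction by boundary divisors in Section \ref{sec:spec} is akin to the divisor relations of \cite{LP}.

\section{Reduction to orthogonal pairs of line bundles}\label{sec:pairs}

Unless another base is specified, we work over $\bC$. From now on Chow groups have rational coefficients, and a line bundle and its first Chern class are denoted by the same letter. A point of a connected complex manifold is \emph{very general} if it lies outside a suitable countable union of proper closed analytic subsets.

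We use the following facts from \cite{BL}, where primitive symplectic varieties are allowed to be compact K\"ahler.
\begin{enumerate}
\item The group $H^2(X,\bZ)$ carries a pure Hodge structure and a quadratic form $q$ of signature $(3,b_2-3)$, with $\int_X\alpha^{2n}=c_Xq(\alpha)^n$. The form is invariant under locally trivial deformations. We write $(\,,\,)$ for its bilinear form.
\item The space $\Pic(X)_\bQ=\NS(X)_\bQ$ consists of the rational $(1,1)$-classes. The variety $X$ is projective if and only if one of them has positive square. In that case $q$ has signature $(1,\rho(X)-1)$ on $\NS(X)_\bQ$.
\item The space of locally trivial deformations of $X$ is smooth. The period map identifies it with an open subset of
\[
\Omega=\{[\sigma]\in\bP(H^2(X,\bC))\mid q(\sigma)=0,\ (\sigma,\bar\sigma)>0\}.
\]
A line bundle $H$ extends over the hypersurface cut out by $H^\perp$.
\end{enumerate}
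Since $X$ has canonical singularities and trivial canonical class, it is not uniruled.

\begin{proposition}\label{prop:pairs}
Let $X$ be a projective primitive symplectic variety of dimension $2n$. Let $\Sigma$ be a set of ample line bundles which is Zariski dense in $\bP(\NS(X)_\bC)$. Suppose that
\begin{equation}\label{eq:relation}
H\cdot D^{2n-1}\cap[X]=0\quad\text{in }\CH_0(X)
\end{equation}
for all $H\in\Sigma$ and all $D\in\Pic(X)$ with $(H,D)=0$. Then there is a class $o_X$ of degree one such that $\alpha^{2n}\cap[X]=c_Xq(\alpha)^no_X$ for all $\alpha\in\NS(X)_\bQ$. In particular, WSP$_0(X)$ holds.
\end{proposition}

\begin{proof}
Take a linear form $\lambda\colon\CH_0(X)\to\bQ$. Then $P(\alpha)=\lambda(\alpha^{2n}\cap[X])$ is a homogeneous polynomial of degree $2n$ on $\NS(X)_\bQ$. Its derivative at $D$ in the direction $H$ is
\[
dP_D(H)=2n\,\lambda\big(H\cdot D^{2n-1}\cap[X]\big).
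\]
The class $q(H)\alpha-(H,\alpha)H$ is orthogonal to $H$. Hence
\[
dP_{q(H)\alpha-(H,\alpha)H}(H)=0
\]
for $H\in\Sigma$ and all $\alpha$. The left hand side is a polynomial in $(H,\alpha)$ which is homogeneous in $H$, so it vanishes identically. Therefore $dP_\alpha(H)=0$ for all real classes with $(H,\alpha)=0$ and $q(H)\neq0$.

Consider one sheet of the hyperboloid $\{q=1\}\subseteq\NS(X)_\bR$. Its tangent space at $\alpha$ is $\alpha^\perp$, which is negative definite. Thus $dP$ vanishes on this tangent space, and $P$ is constant on the sheet. By homogeneity $P$ is a multiple of $q^n$ on an open cone, and hence everywhere.

Fix an ample class $a$. As $\lambda$ was arbitrary, we get
\[
\alpha^{2n}\cap[X]=\frac{q(\alpha)^n}{q(a)^n}\;a^{2n}\cap[X].
\]
Take for $o_X$ the multiple of $a^{2n}\cap[X]$ of degree one. The last assertion follows because the powers $\alpha^{2n}$ span $\Sym^{2n}\NS(X)_\bQ$.
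\end{proof}

\section{Specialization of uniruled subvarieties}\label{sec:spec}

No symplectic form is involved in this section. Let $A=\bC\{t\}$ be the ring of convergent power series and $K$ its fraction field. The ring $A$ is an excellent henselian discrete valuation ring. Its normalizations in the finite extensions of $K$ are the rings $\bC\{t^{1/r}\}$. A subscript $0$ denotes the special fibre of an $A$-scheme.

Let $\cX$ be flat and projective over $A$. A subvariety $E\subseteq\cX_\Kbar$ is defined over a finite extension of $K$. Its \emph{specialization} $\spz(E)$ is the cycle of the special fibre of its closure. Specialization respects rational equivalence, proper push-forward, and intersection with line bundles on $\cX$ (see \cite[Section 20.3]{Ful}).

Our goal is the following statement. The line bundle in it is not required to extend to $\cX$.

\begin{proposition}\label{prop:spec}
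Let $D\in\Pic(\cX_0)$ have degree zero on $\spz(C)$ for every curve $C\subseteq\cX_\Kbar$. Then every uniruled subvariety $E\subseteq\cX_\Kbar$ of dimension $e\geq1$ satisfies
\[
D^{e}\cap\spz(E)=0\quad\text{in }\CH_0(\cX_0).
\]
\end{proposition}

The curves which rule $E$ may break in the limit, and $D$ may have nonzero degree on the pieces. The next lemma corrects these degrees by a divisor inside the special fibre.

By a \emph{family of trees} we mean a flat projective morphism $p\colon\cP\to\cQ$ whose geometric fibres are connected nodal curves of arithmetic genus zero, together with a section $s$ through the smooth locus. A line bundle of degree zero on all components of such a curve is trivial, and has no $H^1$. By cohomology and base change, over any noetherian base:
\begin{itemize}
\item[$(*)$] If a line bundle $L$ on $\cP$ has degree zero on all components of one fibre, then it is trivial over a neighbourhood of the corresponding point. If this holds for all fibres, then $L\cong p^*s^*L$.
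\end{itemize}

\begin{lemma}\label{lem:vertical}
Let $\cQ$ be normal, integral, flat and projective over $A$. Let $p\colon\cP\to\cQ$ be a family of trees with smooth generic fibre. Suppose that $N\in\Pic(\cP_0)$ has degree zero on $\spz(C)$ for every curve $C\subseteq\cP_\Kbar$ contracted by $p$. Then there is a Cartier divisor $V$ on $\cP$, supported in $\cP_0$, with
\[
N\cong\cO(V)|_{\cP_0}\otimes p^*s^*N .
\]
\end{lemma}

\begin{proof}
For an \'etale morphism $U\to\cQ$, call a Cartier divisor $V$ on $\cP_U$ \emph{admissible} if it has the following three properties: its support lies over $U_0$, its support is disjoint from $s$, and $N(-V)$ has degree zero on all components of all fibres over $U_0$. By $(*)$ it is enough to find an admissible divisor for $U=\cQ$.

\medskip\noindent\emph{Uniqueness.}
Let $W$ be the difference of two admissible divisors over $U$. It has degree zero on all components of all fibres, and it is disjoint from $s$. By $(*)$ it is the divisor of a rational function $\varphi$. This function is invertible over $U_K$, so it is the pull-back of a rational function $\psi$ on $U$. As $W$ is disjoint from $s$, the function $\psi=s^*\varphi$ is a unit. Hence $W=0$.

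\medskip\noindent\emph{Local existence.}
Fix a closed point $y\in\cQ_0$. On a small connected \'etale neighbourhood $U$ of $y$, each node $x$ of the fibre $\cP_y$ has an \'etale local equation $uv=g_x$ with $g_x\in\cO(U)$. The scheme $U$ is integral, and $g_x\neq0$ because the generic fibre is smooth.

Over $\{g_x=0\}$ the node persists, and it cuts the family into two flat subfamilies $F_x$ and $F'_x$. Let $F_x$ be the one which does not meet $s$. Both are Cartier divisors on $\cP_U$. Indeed, they are defined by $u$ and $v$ near the node, and by $g_x$ at their other points. Their sum is $\dv(g_x)$. It follows that $\cO(F_x)$ has degree $-1$ on the component of $\cP_y$ through $x$ which lies in $F_x$. It has degree $+1$ on the other component through $x$, and degree zero on all remaining components.

Let $d_x$ be the degree of $N$ on the subcurve $(F_x)_y$, and put
\[
V=-\sum_x d_xF_x .
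\]
We claim that $V$ is admissible after shrinking $U$.

Suppose that an irreducible closed subset $Y\subseteq U$ contains $y$ and is not contained in $U_0$. Since $A$ is henselian, there is then an $A$-morphism $\Spec\bC\{t^{1/r}\}\to Y$, for some $r$, which sends the closed point to $y$. Taking $Y=U$ exhibits $\cP_y$ as the specialization of a fibre. So $N$ has total degree zero on $\cP_y$. If a component of $\{g_x=0\}$ through $y$ is not contained in $U_0$, we may take it for $Y$. Then $(F_x)_y$ is the specialization of a union of contracted curves, and so $d_x=0$. Consequently, after shrinking $U$, the support of $V$ lies over $U_0$.

For two different nodes $x$ and $x'$, the two components through $x'$ lie on the same side of $x$. Thus $\cO(F_{x'})$ has degree zero on $(F_x)_y$, whereas $\cO(F_x)$ has degree $-1$ there. Hence $N(-V)$ has degree zero on $\cP_y$ and on every $(F_x)_y$. Since the dual graph is a tree, it has degree zero on every component of $\cP_y$. By $(*)$ the same holds for all fibres over $U_0$, once $U$ is small enough. This proves the claim.

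\medskip
As $\cQ$ is proper over $A$, these neighbourhoods form an \'etale cover of $\cQ$. By uniqueness the local divisors agree on the overlaps, and so they descend to $\cP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
There is a variety $Q$ of dimension $e-1$ with a dominant morphism $Q\times\bP^1\to E$. After a finite extension we may assume that it is defined over $K$. Marking the point $\infty$ turns it into a family of one-pointed stable maps of genus zero.

The stack of such maps to $\cX$, of fixed degree, is a proper Deligne--Mumford stack over $A$. Hence the family extends after a generically finite base change. That is, there are $p\colon\cP\to\cQ$ as in Lemma \ref{lem:vertical}, with $\cQ$ of relative dimension $e-1$, and an $A$-morphism $f\colon\cP\to\cX$ which maps $\cP_K$ generically finitely onto $E$. Note that $\cP$ is integral. The cycle $f_*[\cP_0]$ is a positive multiple of $\spz(E)$. With $N=f^*D$, it therefore suffices to show that $N^e\cap[\cP_0]=0$.

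By the projection formula, $N$ satisfies the hypothesis of Lemma \ref{lem:vertical}. Let $V$ be the resulting divisor. The intersection of Cartier divisors is commutative (see \cite[Theorem 2.4 and Section 20.1]{Ful}). Thus in $\CH_{e-1}(\cP_0)$ we have
\[
c_1(\cO(V))\cap[\cP_0]=V\cdot[\dv(t)]=\dv(t)\cdot[V]=0 .
\]
The last equality holds because the cycle $[V]$ lies in $\cP_0$ and the line bundle $\cO(\dv(t))$ is trivial. Expanding the power of $N=\cO(V)\otimes p^*s^*N$, we find for every $i\geq0$ that
\begin{equation}\label{eq:pullback}
N^i\cap[\cP_0]=(p^*s^*N)^i\cap[\cP_0]=p^*\big((s^*N)^i\cap[\cQ_0]\big).
\end{equation}
For $i=e$ this vanishes, because $\cQ_0$ has dimension $e-1$.
\end{proof}

\begin{remark}\label{rem:limit}
For $i<e$, equation \eqref{eq:pullback} only shows that $D^i\cap\spz(E)$ is a combination of uniruled subvarieties. To obtain WSP in other degrees by this method, one would need relations between divisors on $\cQ_0$. We do not know how to produce them.
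\end{remark}

\section{Main result}\label{sec:main}

Let $X$ be a projective primitive symplectic variety with an ample line bundle $H$. Let $(\cX,\cH)\to B$ be the universal locally trivial deformation of $(X,H)$, over a small ball with centre $0$. We take $B$ so small that a power of $\cH$ embeds $\cX$ into $\bP^r\times B$, with image defined by finitely many homogeneous polynomials over $\cO(B)$. Their coefficients generate a countable subring $A_0\subseteq\cO(B)$. Denote its fraction field by $k_0$.

Call $b\in B$ \emph{generic} if no nonzero element of $A_0$ vanishes at $b$, and $\rho(\cX_b)=1$. By the local Torelli theorem recalled in Section \ref{sec:pairs}, a very general point is generic. The line through $0$ and a generic point $b\neq0$ meets $B$ in a disc. Restricting the equations to the germ of this disc at $0$ gives a flat projective $A$-scheme $\cX_A$ with special fibre $X$.

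\begin{lemma}\label{lem:generic}
The polarized varieties $(\cX_b,\cH_b)$, for generic $b$, and $(\cX_\Kbar,\cH_\Kbar)$ are obtained from one another by isomorphisms of their ground fields. In particular, either all generic fibres contain a uniruled divisor, or none does.
\end{lemma}

\begin{proof}
Evaluation at a generic point embeds $k_0$ into $\bC$. Restriction to the disc embeds $k_0$ into $\Kbar$, since the disc contains a generic point. All the varieties in question are thus base changes of one polarized $k_0$-variety. The fields $\bC$ and $\Kbar$ are algebraically closed, and their transcendence degree over $k_0$ is the cardinality of the continuum. So all these extensions of $k_0$ are isomorphic.
\end{proof}

\begin{lemma}\label{lem:curves}
If $D\in\Pic(X)$ satisfies $(H,D)=0$, then $D$ has degree zero on $\spz(C)$ for every curve $C\subseteq\cX_\Kbar$.
\end{lemma}

\begin{proof}
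The closure of $C$ is defined over $\bC\{\tau\}$, for a root $\tau$ of $t$. It gives a flat analytic family of curves $C_\tau\subseteq\cX_t$ over a small disc, with $[C_0]=\spz(C)$. Extend $D$ to a flat family of classes $D_t\in H^2(\cX_t,\bQ)$. The number $\int_{C_\tau}D_t$ does not depend on $\tau$.

All but countably many points of the disc are generic, so we can choose $\tau$ with $\rho(\cX_t)=1$. Integration over $C_\tau$ is a morphism of Hodge structures $H^2(\cX_t,\bQ)\to\bQ(-1)$. It therefore equals $(\gamma,-)$ for a rational $(1,1)$-class $\gamma$, and $\gamma$ must be a multiple of $\cH_t$. As $(\cH_t,D_t)=(H,D)=0$, the integral vanishes.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a projective primitive symplectic variety of dimension $2n$. Suppose that the ample line bundles $H$ satisfying UD$(X,H)$ are Zariski dense in $\bP(\NS(X)_\bC)$. Then the conclusions of Proposition \ref{prop:pairs} hold, and in particular WSP$_0(X)$ holds.
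\end{theorem}

\begin{proof}
There is nothing to prove if $\rho(X)=1$. So assume $\rho(X)\geq2$, in which case the balls $B$ above have positive dimension.

Let $H$ satisfy UD$(X,H)$ and let $D\in\Pic(X)$ be orthogonal to $H$. By Lemma \ref{lem:generic}, some power $\cH_\Kbar^{\otimes a}$ with $a>0$ has a section whose divisor $\sum m_iE_i$ has only uniruled components. Specializing gives
\[
aH\cap[X]=\sum m_i\spz(E_i)\quad\text{in }\CH_{2n-1}(X).
\]
By Lemma \ref{lem:curves} and Proposition \ref{prop:spec}, each class $D^{2n-1}\cap\spz(E_i)$ vanishes. This proves \eqref{eq:relation}, and Proposition \ref{prop:pairs} applies.
\end{proof}

\section{Application to singular moduli spaces of sheaves}\label{sec:moduli}

Fix $m$ and $k$ as in \eqref{eq:mk}. The locally trivial deformation class of $M_v$ depends only on $(m,k)$ (see \cite{PR1}), so we may work with one convenient member.

Let $S$ be a K3 surface with $\Pic(S)=\bZ L$, where $L$ is ample and $L^2=2k$. Put
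\[
v=(0,mL,0),\qquad M=M_v,\qquad n=m^2k+1 .
\]
Tensoring with $L$ identifies $M$ with the moduli space for $(0,mL,2mk)$. The variety $M$ has dimension $2n$, and the curves in $|mL|$ have arithmetic genus $n$. Let $\pi\colon M\to|mL|\cong\bP^n$ be the support morphism. The Mukai pairing is $((r,c,s),(r',c',s'))=cc'-rs'-r's$, and we set
\[
\Lambda=v^\perp\cong U^{3}\oplus E_8(-1)^{2}\oplus\langle-2k\rangle .
\]

We collect the results on $M$ and its deformations which are used below.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item[(a)] \textup{(\cite{KLS}, \cite{Nam}, \cite{PR1})} The variety $M$ is a locally factorial, terminal primitive symplectic variety. Its stable locus $M^s$ is smooth.
\item[(b)] \textup{(\cite{PR2})} Mukai's homomorphism is a Hodge isometry $\Lambda\cong H^2(M,\bZ)$.
\item[(c)] \textup{(\cite{OPR})} Every orientation preserving isometry of $\Lambda$ which acts trivially on $\Lambda^\vee/\Lambda$ is a locally trivial monodromy operator of $M$.
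\item[(d)] \textup{(\cite[Theorem 1.1]{BL})} Let $\fM$ be the connected component of the moduli space of $\Lambda$-marked primitive symplectic varieties which contains $M$. All its members are $\bQ$-factorial and terminal. The period map $\fM\to\Omega$ is surjective, and members with the same period are bimeromorphic.
\end{enumerate}
\end{theorem}

Suppose that $\bP^1\to M^s$ is given by a flat family $\cF$ on $S\times\bP^1$. By Grothendieck--Riemann--Roch, and with a suitable choice of the sign in (b), a class $x\in\Lambda$ has degree
\begin{equation}\label{eq:degree}
\big(x,\,v(R\mathrm{pr}_{S*}\cF)\big)
\end{equation}
on this curve. Only the class of $v(R\mathrm{pr}_{S*}\cF)$ modulo $v$ matters here. We call it the \emph{class} of the curve. We need two kinds of rational curves.

\medskip\noindent\emph{Horizontal curves.}
By \eqref{eq:mk} the line bundle $mL$ is very ample (see \cite{SD}). The curves in $|mL|$ through a general $Z\in S^{[n-1]}$ form a pencil $\ell_Z$. The base locus of a general pencil spans a linear subspace of codimension two, so it contains $n-1$ independent points. Hence $\ell_Z$ is a general pencil, and in particular a Lefschetz pencil.

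This pencil has singular members, by a count of Euler characteristics. Each of them has one node, away from the base locus. They are integral, since any two curves on $S$ have intersection number at least two. Define $\cF$ by
\[
0\to\cO_S\boxtimes\cO(-1)\to I_Z(mL)\boxtimes\cO\to\cF\to0\qquad\text{on }S\times\ell_Z .
\]
Its fibre over $C\in\ell_Z$ is the stable sheaf $\omega_C(-Z)$, of Euler characteristic zero. This gives a rational curve $R_Z\subseteq M^s$ which is a section of $\pi$ over $\ell_Z$. Its class is
\[
v(I_Z(mL))=(1,mL,1)\equiv(1,0,1).
\]
The sequence shows that $h^0(\omega_C(-Z))=1$. By Riemann--Roch also $h^0(\cO_C(Z))=1$, so the sheaf $\omega_C(-Z)$ determines $C$ and $Z$. The curves $R_Z$ therefore sweep out a prime divisor $\Theta\subseteq M$, and they are the general fibres of a rational map $\Theta\dashrightarrow S^{[n-1]}$.

\medskip\noindent\emph{Vertical curves.}
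Let $C\in|mL|$ have a node $x$ as its only singularity. Let $\nu\colon\widetilde C\to C$ be the normalization and $x',x''$ the points over $x$. Take a line bundle $G$ on $\widetilde C$ with $\chi(G)=1$. Over the line $\bP^1$ of one-dimensional quotients of $G|_{x'}\oplus G|_{x''}$, define $\cF$ by
\[
0\to\cF\to\nu_*G\boxtimes\cO\to\cO_x\boxtimes\cO(1)\to0 .
\]
This maps $\bP^1$ birationally onto a curve $R_G\subseteq M^s$. Its class is
\[
v(\nu_*G)-2(0,0,1)\equiv(0,0,-1).
\]
The curve $R_G$ consists of the line bundles $F$ on $C$ with $\nu^*F\cong G$, and of the two \emph{end points} $\nu_*G(-x')$ and $\nu_*G(-x'')$. Different curves $R_G$ meet only in end points, and each of them meets only finitely many others.

The normalization of the compactified Jacobian $\pi^{-1}(C)$ is the resulting $\bP^1$-bundle over a component of $\Pic(\widetilde C)$. The non-normal locus is isomorphic to an abelian variety (see \cite{OS}). So the $R_G$ are the only rational curves in $\pi^{-1}(C)$.

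\medskip\noindent\emph{Chains.}
Fix $j\geq2$. Choose a general $Z$, a singular member $C\in\ell_Z$, and an ordering $x',x''$ of the branches at its node. Put
\[
G_i=\nu^*\big(\omega_C(-Z)\big)\otimes\cO_{\widetilde C}\big(i(x'-x'')\big),\qquad 0\leq i\leq j-1 .
\]
The curves $R_Z$ and $R_{G_0}$ meet in $\omega_C(-Z)$. The curves $R_{G_i}$ and $R_{G_{i+1}}$ meet in $\nu_*G_i(-x'')=\nu_*G_{i+1}(-x')$. They are different, because $\widetilde C$ has positive genus. Gluing the normalizations at these points gives a stable map $\phi$ from a chain of $j+1$ projective lines to $M^s$. It has no automorphisms, and its class is
\[
h_j=(1,0,1-j)\in\Lambda,\qquad q(h_j)=2j-2 .
\]

Let $\cK_0$ be the moduli space of stable maps of genus zero to $M$. A chain determines $Z$, and $Z$ determines it up to finitely many choices. So the chains fill a constructible subset of $\cK_0$ of dimension $2n-2$. Let $W$ be a component of its closure which dominates $S^{[n-1]}$.

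\begin{lemma}\label{lem:component}
The set $W$ is an irreducible component of $\cK_0$.
\end{lemma}

\begin{proof}
Let $W'\supseteq W$ be an irreducible component, and $\phi'$ a general member of it. The map $\pi\circ\phi'$ has degree one. So exactly one component $R'$ of the domain is not contracted by it, and $R'$ maps isomorphically onto a line.

As $\phi'$ varies, the curves $\phi'(R')$ sweep out an irreducible uniruled subvariety of $M$. Its closure contains $\Theta$, as one sees by specializing to the members of $W$. Since $M$ is not uniruled, this closure equals $\Theta$. The Hilbert scheme $S^{[n-1]}$ is not uniruled either, so $\phi'(R')$ is contracted by $\Theta\dashrightarrow S^{[n-1]}$. Hence $\phi'$ maps $R'$ isomorphically onto $R_{Z'}$ for a general $Z'$.

Now let $\phi'$ tend to a general chain $\phi\in W$ along an arc. The curves $R_{Z'}$ and $R_Z$ have the same degree with respect to an ample class. So the limit of $R'$ is exactly the first component of the chain. The rest of the domain of $\phi'$ is thus connected, and it maps to one fibre $\pi^{-1}(C')$, with $C'$ near $C$. This fibre contains rational curves, so $C'$ is singular. Being near $C$, it has exactly one node. Hence each of the remaining components maps onto a curve $R_G$.

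Along the arc the curves $R_G$ form a proper family with irreducible members, parametrized by the Picard varieties of the normalizations. The limit of a component of $\phi'$ therefore maps to a single curve $R_G$. Adjacent components of $\phi$ have different images, so no node of the chain is smoothed.

Consequently $\phi'$ consists of $R_{Z'}$ followed by $j$ curves of the form $R_G$, each covered once, with adjacent ones different. The pencil $\ell_{Z'}$ has finitely many singular members, and each $R_G$ meets the others in finitely many points. So $Z'$ determines $\phi'$ up to finitely many choices. This gives $\dim W'\leq2n-2$, and $W'=W$.
\end{proof}

\begin{lemma}\label{lem:nearM}
Every sufficiently small locally trivial deformation of $M$ with period in $h_j^\perp$ is projective and contains a uniruled divisor.
\end{lemma}

\begin{proof}
Projectivity follows from $q(h_j)>0$. Let $\cX\to T$ be the universal locally trivial deformation of $M$, and $T_j\subseteq T$ the smooth hypersurface cut out by $h_j^\perp$. Choose a general chain $\phi\in W$. By Lemma \ref{lem:component}, a neighbourhood of $\phi$ in $\cK_0$ consists of chains and has dimension $2n-2$.

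Near the image of $\phi$ the total space $\cX$ is a manifold of dimension $2n+\dim T$. Its canonical bundle has degree zero on $\phi$. Let $\cK$ be an irreducible component of the deformation space of the stable map $\phi$ in this manifold. The standard lower bound reads
\[
\dim\cK\geq2n+\dim T-3=\dim T_j+2n-2 .
\]
Every deformation of $\phi$ lies in a fibre $\cX_b$. The symplectic class has degree zero on it, so $b\in T_j$ by \eqref{eq:degree}. The fibre of $\cK\to T_j$ over the origin has dimension at most $2n-2$. Hence this map is open near $\phi$, with fibres of pure dimension $2n-2$.

Let $u$ be a point on the first component of the chain, different from the node. We regard it as a point of the universal curve over $\cK$. Its image in $M$ determines $Z$, so $u$ is isolated in its fibre of the evaluation map to $\cX$. The evaluation map is thus finite near $u$.

It follows that for all $b\in T_j$ near the origin, rational curves of bounded degree cover a subset of $\cX_b$ of dimension at least $2n-1$. The union of all rational curves of bounded degree is Zariski closed, and its components are uniruled. It is not all of $\cX_b$, so one of its components is a divisor.
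\end{proof}

Recall that $h\in\Lambda$ has \emph{divisibility one} if $(h,\Lambda)=\bZ$. For example, $h_j$ has divisibility one.

\begin{proposition}\label{prop:UD}
Let $X$ be a primitive symplectic variety which is locally trivially deformation equivalent to $M$. Then UD$(X,H)$ holds for every ample line bundle $H$ of divisibility one.
\end{proposition}

\begin{proof}
Write $q(H)=2j-2$ with $j\geq2$, and mark $X$ so that it lies in $\fM$. By Eichler's criterion (see \cite[Proposition 3.3]{GHS}), the isometries in Theorem \ref{thm:known}(c) act transitively on the vectors of divisibility one and given square. So we may assume that $H$ corresponds to $h_j$.

The set $\Omega\cap h_j^\perp$ has two connected components. Let $\Omega'$ be the one which contains the period of $M$. The class $h_j$ lies in the hyperbolic plane spanned by $(1,0,0)$ and $(0,0,1)$. Choose a second hyperbolic plane in $\Lambda$, orthogonal to the first. Consider the isometry which is $-1$ on both planes and the identity on their complement. It is a monodromy operator by Theorem \ref{thm:known}(c). It sends $h_j$ to $-h_j$ and exchanges the two components. Thus we may assume that $H$ corresponds to $\pm h_j$, and that the period of $X$ lies in $\Omega'$.

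Consider all members of $\fM$ with period in $\Omega'$ on which $h_j$ or $-h_j$ is ample. As in Section \ref{sec:main}, each of them has a polarized deformation over a small ball, which we view as an open subset of $\Omega'$. Call such a family \emph{good} if its generic fibres contain uniruled divisors, and \emph{bad} otherwise. By Lemma \ref{lem:generic}, no generic fibre of a bad family contains a uniruled divisor.

Two projective members of $\fM$ with the same period are birational. They are terminal with trivial canonical class, and hence isomorphic in codimension one. If one of them contains a uniruled divisor, so does the other. Two balls which meet have a common generic point. Therefore the base of a good family never meets the base of a bad one.

Let $\Omega'_1\subseteq\Omega'$ be the set of periods of Picard rank one. It is the complement of countably many hypersurfaces, so it is dense and connected. It is covered by the above balls, by the surjectivity of the period map and the projectivity criterion. Hence the families are all good or all bad. Lemma \ref{lem:nearM} shows that those near the period of $M$ are good, so all of them are.

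In particular, a very general deformation $(X',H')$ of $(X,H)$ contains a uniruled prime divisor $E$. The variety $X'$ is $\bQ$-factorial of Picard rank one. So a multiple of $E$ is the divisor of a section of a positive multiple of $H'$.
\end{proof}

\begin{theorem}\label{thm:moduli}
Assume \eqref{eq:mk}, and let $X$ be a projective primitive symplectic variety which is locally trivially deformation equivalent to $M$. Then there is a class $o_X\in\CH_0(X)$ of degree one with $\alpha^{2n}\cap[X]=c_Xq(\alpha)^no_X$ for all $\alpha\in\NS(X)_\bQ$. In particular, WSP$_0(X)$ holds.
\end{theorem}

\begin{proof}
We may assume that $\rho=\rho(X)\geq2$. By Theorem \ref{thm:main} and Proposition \ref{prop:UD}, it remains to see that the ample classes of divisibility one are Zariski dense in $\bP(\NS(X)_\bC)$.

View $\NS(X)$ as a primitive sublattice of $\Lambda$, and put $N=\Lambda^\vee\cap\NS(X)_\bQ$. A class in $\NS(X)$ has divisibility one exactly when it is primitive in $N$. The group $N/\NS(X)$ embeds into $\Lambda^\vee/\Lambda$, so it is cyclic. Hence $N$ has a basis $e_1,\dots,e_\rho$ such that $de_1,e_2,\dots,e_\rho$ is a basis of $\NS(X)$, for some $d\geq1$.

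Let $y=\sum y_ie_i\in\NS(X)$ be ample with $y_1\neq0$. For a large positive multiple $a$ of $y_1$, the class $ay+e_2$ is ample. Every prime which divides its first coordinate $ay_1$ divides $a$, and so does not divide its second coordinate $ay_2+1$. Thus $ay+e_2$ has divisibility one. Its ray tends to the ray of $y$ as $a$ grows. Since the rays of such $y$ are dense in the ample cone, the theorem follows.
\end{proof}

\begin{remark}
If $X\to Y$ is a surjective, generically finite morphism of projective varieties, the projection formula shows that WSP$_0(X)$ implies WSP$_0(Y)$. So WSP$_0$ also holds for all projective birational contractions of the varieties in Theorem \ref{thm:moduli}. These need not be terminal or $\bQ$-factorial.
\end{remark}

\end{document}
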